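\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{rk}{Remark}

\newenvironment{namedThm}[1]{\begin{trivlist} \item[\hskip\labelsep
\textbf{#1}]\em}{\end{trivlist}}

\newcommand{\enref}[1]{\textup{(\ref{enum:#1})}}
\newcommand{\f}{\mathbb{F}_p}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\xx}{\mathfrak{X}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Generic vectors and Oliver's conjecture]{Generic vectors and Oliver's $p$-group conjecture}
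\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Oliver's $p$-group conjecture for all primes $p \geq 5$. At every odd prime we prove the stronger Quadratic Conjecture whenever an offender lies in a normal subgroup of class two, and we construct a group which satisfies that conjecture but violates the Weakly Closed Conjecture. For $p=3$ this group has order~$3^{22}$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $p$ be an odd prime, $S$ a finite $p$-group, and $J(S)$ the subgroup generated by the elementary abelian subgroups of~$S$ of largest order. In his proof of the Martino--Priddy conjecture at odd primes, Oliver introduced a characteristic subgroup $\xx(S)$ and conjectured that $J(S) \leq \xx(S)$ \cite[Conjecture~3.9]{Oliver}\@. His aim was the existence and uniqueness of centric linking systems. This has since been established in other ways \cite{Chermak,GlaubermanLynd}, but the $p$-group conjecture has remained open.

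Most work on it has gone through the following two conjectures of Green, H\'ethelyi and Mazza. In both, $G$ is a finite $p$-group and $V$ is a faithful $\f G$-module.

\begin{namedThm}{Quadratic Conjecture (Conjecture 1.4 of \cite{GHM3})}
If $V$ is an $F$-module, then some element of $\Omega_1(Z(G))$ is quadratic on~$V$.
\end{namedThm}

\begin{namedThm}{Weakly Closed Conjecture (Conjecture 4.6 of \cite{GHM3})}
If $G$ has a weakly closed quadratic subgroup, then some element of $\Omega_1(Z(G))$ is quadratic on~$V$.
\end{namedThm}

\noindent
The second implies the first, and the first for $G = S/\xx(S)$ implies Oliver's conjecture for~$S$. The Quadratic Conjecture is known for metabelian groups~\cite{GHM2} and for the Sylow subgroups of symmetric and general linear groups~\cite{GHM3}, among others. Duan and An recently proved it for groups of maximal class~\cite{DuanAn1} and for groups of class at most $p+2$~\cite{DuanAn2}, superseding the class bounds of \cite{GHL,GHM2,Lynd}\@. On the other hand, Green and Lynd~\cite{GreenLynd} found a group of order~$3^{49}$ for which the Weakly Closed Conjecture fails although the Quadratic Conjecture holds.

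We show that for $p \geq 5$ Oliver's conjecture is true with no restriction on the group. The statement uses Lynd's subgroups $\xx_3(S) \leq \xx_4(S) \leq \cdots \leq \xx_p(S) = \xx(S)$, whose definition is recalled in Section~\ref{section:known}\@.

\begin{theorem}
\label{thm:main}
Let $p \geq 5$ be a prime.
\begin{enumerate}
\item
\label{enum:main-1}
If a finite $p$-group $G$ has a faithful $F$-module $V$, then there is an elementary abelian normal subgroup $1 \neq B \trianglelefteq G$ with $[V,B,B,B] = 0$.
\item
\label{enum:main-2}
Every finite $p$-group $S$ satisfies $J(S) \leq \xx_4(S)$. In particular $J(S) \leq \xx(S)$.
\end{enumerate}
\end{theorem}

\noindent
The same method gives the following result, which includes the prime three. The case of abelian~$N$ is \cite[Theorem~1.5]{GHM2}\@. The key step in~\cite{GreenLynd} is the case of a weakly closed offender~$E$ with $\abs{E : E \cap Z(N)} = p$.

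\begin{theorem}
\label{thm:classTwo}
Let $p$ be an odd prime, $G$ a finite $p$-group and $V$ a faithful $\f G$-module. If some offender lies in a normal subgroup $N \trianglelefteq G$ of class at most two, then $\Omega_1(Z(G))$ contains a quadratic element.
\end{theorem}

\noindent
Finally we extend the theorem of Green and Lynd to all odd primes, with a smaller group for $p=3$. The central elements in these examples are as far from quadratic as possible. So there is no odd prime at which a weakly closed quadratic subgroup alone yields even the conclusion needed for Oliver's conjecture.

\begin{theorem}
\label{thm:example}
For each odd prime $p$ there is a $p$-group $G$ of order at most $p^{2p^2+p+1}$, and of order $3^{22}$ if $p=3$, such that:
\begin{enumerate}
\item
\label{enum:example-1}
$G$ has a faithful module $V_0$ with a weakly closed quadratic subgroup, on which every $1 \neq z \in Z(G)$ has minimal polynomial $(X-1)^p$.
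\item
\label{enum:example-2}
The Quadratic Conjecture holds for all faithful $\f G$-modules.
\end{enumerate}
\end{theorem}

\noindent
Our main tool is the generic vector of~$V$, which is set up in Section~\ref{section:generic}\@. Theorem~\ref{thm:main} is deduced from Proposition~\ref{prop:cubic} in Section~\ref{section:technical}, and Theorem~\ref{thm:classTwo} is proved in Section~\ref{section:classTwo}\@. Parts \enref{example-1} and~\enref{example-2} of Theorem~\ref{thm:example} are Propositions \ref{prop:V0} and~\ref{prop:verify}\@.

\begin{rk}
The Quadratic Conjecture is equivalent to $J(S) \leq \xx_3(S)$, by \cite[Theorem~1.5]{GHM3}\@. So Theorem~\ref{thm:main} stops one step short of it. We do not settle the Quadratic Conjecture in general. In particular we do not settle Oliver's conjecture for $p=3$, where the two coincide.
\end{rk}

\section{Notation and known results}
\label{section:known}
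\noindent
Throughout, $p$ is odd, $G$ is a finite $p$-group and $V$ is a faithful finite-dimensional right $\f G$-module. We regard $G$ as a subset of $\End(V)$. We write $x^g = g^{-1}xg$ and $[g,h] = g^{-1}g^h$, and $[w,g] = w(g-1)$ for $w \in V$. Iterated commutators are left-normed, and $[V,B;k]$ means $[V,B,\ldots,B]$ with $k$ copies of~$B$.

An element $g \neq 1$ is \emph{quadratic} if $(g-1)^2 = 0$, and a subgroup $E \neq 1$ is \emph{quadratic} if $[V,E,E] = 0$. An \emph{offender} is an elementary abelian subgroup $E \neq 1$ with $\abs{V : C_V(E)} \leq \abs{E}$, and $V$ is an \emph{$F$-module} if an offender exists. An abelian subgroup~$E$ is called \emph{weakly closed} if it commutes with none of its other $G$-conjugates.

Suppose that $E$ is quadratic. Then $ee'-1 = (e-1) + (e'-1)$ for $e,e' \in E$. So $E$ is elementary abelian, and
\[
\fe = \{ e - 1 \mid e \in E \}
\]
is a subspace of $\End(V)$ of order~$\abs{E}$. The subspace belonging to a quadratic subgroup~$F$ is likewise denoted~$\ff$. If $h \in G$ normalizes $E$, then
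\begin{equation}
\label{eq:conj}
(e-1)^h - (e-1) = [e,h] - 1 \quad \text{for all $e \in E$.}
\end{equation}

It will be convenient to pass to the dual module~$V^*$. For every $B \leq G$ we have
\begin{equation}
\label{eq:dual}
\abs{[V^*,B]} = \abs{V : C_V(B)} \quad \text{and} \quad [V^*,B;k] = 0 \Longleftrightarrow [V,B;k] = 0 \, .
\end{equation}
Indeed, $[V^*,B]$ is the annihilator of $C_V(B)$, and the powers of the augmentation ideal of $\f B$ are stable under $b \mapsto b^{-1}$.

For $3 \leq k \leq p$, the subgroup $\xx_k(S)$ is the unique largest normal subgroup $Q$ of~$S$ for which there are normal subgroups $1 = Q_0 \leq Q_1 \leq \cdots \leq Q_n = Q$ of~$S$ with
\[
[\Omega_1(C_S(Q_{i-1})), Q_i; k-1] = 1 \quad \text{for $1 \leq i \leq n$.}
\]
It contains every abelian normal subgroup of~$S$, and therefore contains its own centralizer. See \cite[Section~2]{Lynd}\@. Oliver's subgroup $\xx(S)$ is $\xx_p(S)$.

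We quote three results. The first rests on work of Glauberman~\cite{Glauberman}\@.

\begin{namedThm}{Lynd's Theorem} \emph{(\cite[Theorem~3]{Lynd})} \\
If $p \geq 5$ and $V$ is an $F$-module, then there is a quadratic offender which is normal in its normal closure in~$G$.
\end{namedThm}

\begin{namedThm}{Weak Closure Lemma} \emph{(\cite[Proposition~4.5]{GHM3})} \\
If $V$ is an $F$-module, then there is a weakly closed quadratic offender.
\end{namedThm}

\begin{namedThm}{Descent Lemma} \emph{(\cite[Lemma~4.1]{GHL})} \\
Let $a,g \in G$ with $g$ quadratic. If $[a,g]$ is nontrivial and commutes with both $a$ and~$g$, then $[a,g]$ is quadratic.
\end{namedThm}

\section{The generic vector}
\label{section:generic}
\noindent
Since $G$ is a $p$-group, $V^*$ has a basis $t_1,\ldots,t_d$ such that each $g \in G$ sends $t_i$ into $t_i + \langle t_1,\ldots,t_{i-1} \rangle$. Let $w_1,\ldots,w_d$ be the dual basis of~$V$, and let $L = \f(t_1,\ldots,t_d)$ be the field of fractions of the symmetric algebra of~$V^*$. For an $\f$-vector space $X$ write $X_L = X \otimes_{\f} L$. The \emph{generic vector} is
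\[
v = \sum_{i=1}^d w_i \otimes t_i \in V_L \, .
\]
We shall use two kinds of operators.

First, $G$ acts on $L$ by field automorphisms. For $g \in G$ define semilinear maps $\sigma_g$ on $V_L$ and on $\End(V)_L$ by
\[
(w \otimes \lambda)^{\sigma_g} = wg \otimes \lambda^g \quad \text{and} \quad (x \otimes \lambda)^{\sigma_g} = x^g \otimes \lambda^g \, .
\]
These form a group $\Gamma = \{\sigma_g \mid g \in G\}$, which respects the multiplication of $\End(V)_L$ and its action on~$V_L$. As $v$ is the canonical element of $V \otimes V^*$, we have
\[
v^{\sigma} = v \quad \text{for all $\sigma \in \Gamma$.}
\]

Secondly, the partial derivative $\partial_i = \partial / \partial t_i$ acts on each space $X_L$ through the factor~$L$. It obeys the product rule, and $\partial_i v = w_i$.

\begin{lemma}
\label{lemma:leading}
Let $E \leq G$ be quadratic, $k \geq 2$ and $0 \neq x \in \fe_L$. Suppose that $x^{\tau_1} \cdots x^{\tau_k} = 0$ for all $\tau_1,\ldots,\tau_k \in \Gamma$. Then there is $1 \neq e \in E$ whose normal closure $B$ in~$G$ satisfies $[V,B;k] = 0$.
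\end{lemma}

\begin{proof}
The hypothesis is unaffected if we multiply $x$ by a nonzero element of~$L$. So we may assume that $x$ is a polynomial in the~$t_i$ with coefficients in~$\fe$. Order the monomials lexicographically, with $t_d > \cdots > t_1$. Let $\mu$ be the largest monomial occurring in~$x$, and let $e-1 \neq 0$ be its coefficient.

Each $g \in G$ sends a monomial to itself plus a combination of smaller monomials. So the largest monomial in $x^{\sigma_g}$ is again~$\mu$, and its coefficient is $e^g - 1$. Taking the coefficient of $\mu^k$ in the hypothesis gives
\[
(e^{g_1} - 1) \cdots (e^{g_k} - 1) = 0 \quad \text{for all $g_1,\ldots,g_k \in G$.}
\]
For each $b \in B$, the element $b-1$ is a sum of nonempty products of elements $e^g-1$. Hence $[V,B;k] = 0$.
\end{proof}

\begin{lemma}
\label{lemma:derivative}
Let $A \trianglelefteq G$ be abelian, and let $\fm$ be the $L$-span of $\{a-1 \mid a \in A\}$ in $\End(V)_L$. Let $F \leq A$ be quadratic and $0 \neq f \in \ff_L$.
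\begin{enumerate}
\item
\label{enum:derivative-1}
If $vf\fm = 0$, then $[V,B;2] = 0$ for some elementary abelian $1 \neq B \trianglelefteq G$.
\item
\label{enum:derivative-2}
If $v f^{\sigma} f^{\tau} = 0$ for all $\sigma,\tau \in \Gamma$, then $[V,B;3] = 0$ for some elementary abelian $1 \neq B \trianglelefteq G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\fm$ is commutative, and is stable under $\Gamma$ and under each~$\partial_i$. Let $x,y,z$ be any three elements of the $\Gamma$-orbit of~$f$. In case~\enref{derivative-1} we have $vx\fm = vy\fm = 0$, since $\Gamma$ fixes~$v$. So $vxy = 0$ in both cases. Applying $\partial_i$ and using commutativity, we obtain
\[
w_i xy + vy\,(\partial_i x) + vx\,(\partial_i y) = 0 \, .
\]
In case~\enref{derivative-1} the last two terms vanish. As $i$ is arbitrary, $xy = 0$. In case~\enref{derivative-2} they vanish after multiplication by~$z$, because $vyz = vxz = 0$. So $xyz = 0$.

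Now apply Lemma~\ref{lemma:leading} to $F$ and~$f$. The resulting subgroup $B$ lies in~$A$ and is generated by elements of order~$p$, so it is elementary abelian.
\end{proof}

\begin{rk}
These lemmas have several antecedents. Lemma~\ref{lemma:leading} is a concrete form of the going-down principle of Koll\'ar and Szab\'o~\cite[Appendix]{RY}, and a leading coefficient argument in one variable appears in~\cite{DuanAn2}\@. Perturbing a generic member of a space of linear maps is a standard device, see~\cite{Flanders}\@. Halasi, Podoski, Pyber and Szab\'o~\cite{HPPS} showed that a commutative subalgebra of $\End(V)$ contains a zero algebra of codimension at most $\dim V$, and applied this to $p$-groups. The annihilator $I$ in the next section plays the part of their zero algebra.
\end{rk}

\section{A technical result on offenders}
\label{section:technical}

\begin{hypothesis}
\label{hypo:sub}
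$E$ is a quadratic subgroup with $E \trianglelefteq N \trianglelefteq G$. No elementary abelian normal subgroup $B \neq 1$ of~$G$ satisfies $[V,B;3] = 0$.
\end{hypothesis}

\begin{proposition}
\label{prop:cubic}
If Hypothesis~\ref{hypo:sub} holds, then $\abs{[V,E]} > \abs{E}$.
\end{proposition}

\noindent
We fix some notation and prove three lemmas. Hypothesis~\ref{hypo:sub} is in force until the proposition has been proved. Note that it rules out both conclusions of Lemma~\ref{lemma:derivative}\@.

Let $A$ be maximal among the abelian normal subgroups of~$G$ which lie in~$N$. Then $C_N(A) = A$: otherwise $C_N(A)/A$ would contain a central subgroup of $G/A$ of order~$p$, whose preimage would be abelian. Set $F = E \cap A = C_E(A)$. Then $F \trianglelefteq N$, and $F \geq E \cap Z(N) \neq 1$.

Let $R$ be the $L$-span of $A$ in $\End(V)_L$. This is a commutative algebra, and the elements $a-1$ for $a \in A$ span a nilpotent ideal~$\fm$. Let $\fj$ be the ideal of~$R$ generated by~$\ff$, and set
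\[
I = \{ r \in R \mid vr = 0 \} \, , \qquad Y = \ff_L + I \, , \qquad \fs = \{ x \in \fe_L \mid vx \in vR \} \, .
\]
Then $I$ is an ideal of~$R$, and both $R$ and $I$ are stable under~$\Gamma$. Lemma~\ref{lemma:derivative}\,\enref{derivative-1} shows that
\begin{equation}
\label{eq:free}
\ff_L \cap I = 0 \, .
\end{equation}
We aim to show that $\dim_L v\fj > \dim_L \fs$. For $y,r \in \End(V)_L$ and $a \in A$ define
\[
D_y(r) = ry - yr \quad \text{and} \quad \delta_a(y) = y - a^{-1}ya \, .
\]
Thus $D_y$ is an $L$-linear derivation of $\End(V)_L$, and $D_y(a) = a\,\delta_a(y)$.

\begin{lemma}
\label{lemma:derivations}
Let $\mathcal{D} = \{ D_y \mid y \in \fs^{\sigma}, \; \sigma \in \Gamma \}$.
\begin{enumerate}
\item
\label{enum:derivations-1}
Each $D \in \mathcal{D}$ maps each of $R$, $\ff_L$, $\fj$, $I$ and $Y$ into itself.
\item
\label{enum:derivations-2}
There is $c \in \fj \setminus Y$ such that $D(c) \in Y$ for all $D \in \mathcal{D}$.
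\end{enumerate}
\end{lemma}

\begin{proof}
\enref{derivations-1}: Let $g \in G$, and suppose first that $y = e-1$ with $e \in E^g$. As $E^g \trianglelefteq N$, Equation~\eqref{eq:conj} gives
\[
D_y(a) = a(1 - [e,a]) \in R \quad \text{for all $a \in A$.}
\]
If $a \in F$ then $[e,a] \in F$, since $F \trianglelefteq N$. As $F$ is quadratic, it follows that $D_y(a-1) = 1 - [e,a] \in \ff$. By linearity, $D_y$ preserves $R$ and $\ff_L$ for every $y \in (\fe^g)_L$. Being a derivation, it then preserves~$\fj$.

This applies in particular to $y \in \fs^{\sigma_g}$. For such~$y$ we also have $vy = vr_0$ for some $r_0 \in R$, because $\Gamma$ fixes $v$ and preserves~$R$. If $r \in I$, then
\[
v D_y(r) = vry - vr_0r = vr(y - r_0) = 0 \, .
\]
So $D_y$ preserves $I$, and hence~$Y$.

\enref{derivations-2}: Suppose that $\fj \subseteq Y$. Then $v\ff_L = v\fj$ is an $R$-submodule of~$V_L$, and it is nonzero by~\eqref{eq:free}\@. As $\fm$ is nilpotent, it annihilates some nonzero vector of $v\ff_L$. This contradicts Lemma~\ref{lemma:derivative}\,\enref{derivative-1}\@. Hence $(\fj + Y)/Y \neq 0$.

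Every $\fs^{\sigma}$ lies in the $L$-span of $\{g - 1 \mid g \in G\}$, and any product of $d = \dim V$ elements of that span is zero. So any composite of $2d$ elements of $\mathcal{D}$ is zero. Therefore some nonzero element of $(\fj+Y)/Y$ is killed by all of~$\mathcal{D}$.
\end{proof}

\noindent
Choose normal subgroups $1 = A_0 < A_1 < \cdots < A_n = A$ of~$G$ with $\abs{A_m : A_{m-1}} = p$, and elements $b_m \in A_m \setminus A_{m-1}$. Then $[A_m,G] \leq A_{m-1}$. Let $R_m$ be the $L$-span of~$A_m$, and set
\[
\fs_m = \{ x \in \fs \mid \text{$x$ commutes with $A_m$} \} \, , \qquad U_m = \delta_{b_m}(\fs_{m-1}) \, .
\]

\begin{lemma}
\label{lemma:layers}
The $L$-subspaces $U_1,\ldots,U_n$ have the following properties:
\begin{enumerate}
\item
\label{enum:layers-1}
$U_m \subseteq \ff_L \cap R_{m-1}$.
\item
\label{enum:layers-2}
$\dim_L \fs = \dim_L \ff_L + \sum_{m=1}^n \dim_L U_m$.
\item
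\label{enum:layers-3}
Let $\sigma \in \Gamma$ and $u' \in U_m^{\sigma}$. Then there is $D \in \mathcal{D}$ such that $D(r) = 0$ and $D(b_m r) = b_m r u'$ for all $r \in R_{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\enref{layers-1}: For $e \in E$ we have $\delta_{b_m}(e-1) = 1 - [e,b_m]$ by~\eqref{eq:conj}, and $[e,b_m]$ lies in $E \cap A_{m-1}$. Now use linearity.

\enref{layers-2}: The kernel of $\delta_{b_m}$ on $\fs_{m-1}$ is~$\fs_m$, so $U_m \cong \fs_{m-1}/\fs_m$. Clearly $\fs_0 = \fs$. Since $C_E(A) = F$, the centralizer of $A$ in $\fe$ is~$\ff$. This centralizer is defined by linear equations over~$\f$, so the centralizer of $A$ in $\fe_L$ is~$\ff_L$. As $\ff_L \subseteq \fs$, we get $\fs_n = \ff_L$.

\enref{layers-3}: Write $\sigma = \sigma_g$ and $u' = \delta_{b_m}(x)^{\sigma}$ with $x \in \fs_{m-1}$. Then $y = x^{\sigma}$ commutes with $A_{m-1}^g = A_{m-1}$, so $D = D_y$ vanishes on $R_{m-1}$. Since $b_m^g \in A_{m-1} b_m$, we also have $u' = \delta_{b_m^g}(y) = \delta_{b_m}(y)$. Hence $D(b_m) = b_m u'$, and the claim follows from the product rule.
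\end{proof}

\begin{lemma}
\label{lemma:independent}
Let $c$ be as in Lemma~\ref{lemma:derivations}\,\enref{derivations-2}\@. Suppose that $\lambda \in L$ and $u_m \in U_m$ satisfy
\begin{equation}
\label{eq:relation}
\lambda c + \sum_{m=1}^n b_m u_m \in Y \, .
\end{equation}
Then $\lambda = 0$ and $u_m = 0$ for all~$m$.
\end{lemma}

\begin{proof}
As $c \notin Y$, it is enough to show that every $u_m$ vanishes. If not, let $m$ be largest with $u_m \neq 0$. Let $\mathcal{U}$ be the union of the spaces $U_m^{\sigma}$ for $\sigma \in \Gamma$, and let $\fu$ be the ideal of $R$ generated by~$\mathcal{U}$. Then $\fu$ is stable under~$\Gamma$, and $\mathcal{U} \subseteq \fm \cap R_{m-1}$.

Let $u' \in \mathcal{U}$, and apply the derivation $D$ of Lemma~\ref{lemma:layers}\,\enref{layers-3} to~\eqref{eq:relation}\@. It maps both $Y$ and $c$ into~$Y$. It kills $b_l u_l$ for $l < m$, since this element lies in~$R_{m-1}$. Hence $b_m u_m u' \in Y$. As $u_m u' \in R_{m-1}$, we may apply further such derivations, and we obtain
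\begin{equation}
\label{eq:products}
b_m u_m u'_1 \cdots u'_k \in Y \quad \text{for all $k \geq 1$ and $u'_1,\ldots,u'_k \in \mathcal{U}$.}
\end{equation}

Now $u_m \notin I$ by~\eqref{eq:free}, and $\fm$ is nilpotent. So there is a largest $k \geq 0$ for which some product $r = u_m u'_1 \cdots u'_k$ with $u'_i \in \mathcal{U}$ lies outside~$I$. Then $r \in \fu$ and $r\fu \subseteq I$. If $k = 0$, set $f = r$. If $k \geq 1$, use~\eqref{eq:products} to choose $f \in \ff_L$ with $f - b_m r \in I$. As $b_m$ is a unit of~$R$, in both cases we have
\[
0 \neq f \in \ff_L \, , \qquad f \in \fu + I \, , \qquad f\fu \subseteq I \, .
\]
Since $\fu$ and $I$ are stable under~$\Gamma$, it follows that $f^{\sigma} f^{\tau} \in f^{\sigma}(\fu + I) \subseteq I$ for all $\sigma,\tau \in \Gamma$. This contradicts Lemma~\ref{lemma:derivative}\,\enref{derivative-2}\@.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
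The ideal $\fj$ contains $\ff_L$, $c$ and each $b_m U_m$. So by \eqref{eq:free}, Lemma~\ref{lemma:independent} and Lemma~\ref{lemma:layers}\,\enref{layers-2} we have
\[
\dim_L v\fj = \dim_L (\fj + I)/I \geq \dim_L \ff_L + 1 + \sum_{m=1}^n \dim_L U_m = \dim_L \fs + 1 \, .
\]
The space $v\fj$ is spanned by the vectors $vrf$ with $r \in R$ and $f \in \ff$. Hence it lies in $[V,E]_L \cap vR$, which is the kernel of the natural map $[V,E]_L \rightarrow V_L/vR$. The image of this map contains the image of $v\fe_L$, which has dimension $\dim_L \fe_L - \dim_L \fs$ by the definition of~$\fs$. Adding the two bounds gives $\dim [V,E] \geq \dim \fe + 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\enref{main-1}: By Lynd's Theorem there is a quadratic offender $E$ which is normal in its normal closure~$N$. By~\eqref{eq:dual}, $E$ is quadratic on $V^*$ and $\abs{[V^*,E]} \leq \abs{E}$. So Proposition~\ref{prop:cubic}, applied to~$V^*$, shows that $[V^*,B;3] = 0$ for some elementary abelian $1 \neq B \trianglelefteq G$. Then $[V,B;3] = 0$ by~\eqref{eq:dual}\@.

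\enref{main-2}: We follow the reduction of \cite[Theorem~1.2]{GHL}\@. Set $X = \xx_4(S)$, $G = S/X$ and $V = \Omega_1(Z(X)) = \Omega_1(C_S(X))$. If $X < Q \trianglelefteq S$ then $[V,Q;3] \neq 1$, for otherwise we could append $Q$ to a defining series for~$X$. Hence $V$ is faithful for~$G$, and by~\enref{main-1} it is not an $F$-module.

Let $T \leq S$ be elementary abelian of largest order, and set $E = TX/X$. As $(T \cap X)V$ is elementary abelian, we have $\abs{T \cap X}\abs{V} \leq \abs{T}\abs{T \cap V}$. So
\[
\abs{V} \leq \abs{E}\abs{T \cap V} \leq \abs{E}\abs{C_V(E)} \, .
\]
Since there are no offenders, $E = 1$. That is, $T \leq X$.
\end{proof}

\section{Normal subgroups of class two}
\label{section:classTwo}
\noindent
In class two we do not need Lynd's Theorem, and we can work with the first part of Lemma~\ref{lemma:derivative} instead of the second.

\begin{proof}[Proof of Theorem~\ref{thm:classTwo}]
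The Weak Closure Lemma, applied to the group~$N$, gives a quadratic offender $E \leq N$ which commutes with none of its other $N$-conjugates. All these conjugates lie in the abelian group $EZ(N)$, so $E \trianglelefteq N$.

It is enough to find $1 \neq B \trianglelefteq G$ with $[V,B;2] = 0$, since $B$ then meets $\Omega_1(Z(G))$ nontrivially. So by~\eqref{eq:dual} we may replace $V$ by~$V^*$, and assume that $E$ is quadratic with $\abs{[V,E]} \leq \abs{E}$.

Set $A = Z(N)$ and $F = E \cap A \neq 1$, so that $[E,N] \leq F$. Let $g \in G$, $x \in \fe$ and $y \in \fe^g$. Then $1+y$ and $1-y$ are mutually inverse elements of~$N$. By~\eqref{eq:conj}, both $x^{1+y} - x$ and $x^{1-y} - x$ lie in~$\ff$, and their difference is $2(xy - yx)$. As $p$ is odd, linearity gives
\begin{equation}
\label{eq:bracket}
xy - yx \in \ff_L \quad \text{for all $x \in \fe_L$ and $y \in (\fe^g)_L$.}
\end{equation}

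Set $C = C_V(N)$. The nonzero $N$-submodule $[V,E]$ meets $C$ nontrivially, so its image in $V/C$ has smaller dimension than~$\fe$. Hence there is $0 \neq x \in \fe_L$ with $vx \in C_L$. Let $\sigma \in \Gamma$ and $y = x^{\sigma}$. Then $vy \in C_L$ as well, because $C$ is $G$-invariant. Differentiating $vx$ gives $w_i x + vx' \in C_L$, where $x' = \partial_i x \in \fe_L$. Both $y$ and $x'$ annihilate~$C_L$, and so
\[
w_i xy = -vx'y = -v(x'y - yx') \in v\ff_L
\]
by~\eqref{eq:bracket}\@. Thus $V_L xy \subseteq v\ff_L$.

The subspace $V_L xy$ is invariant under~$A$, since $A$ commutes with $x$ and~$y$. If it is nonzero for some~$\sigma$, then it contains a nonzero vector fixed by~$A$. This vector has the form $vf$ with $0 \neq f \in \ff_L$, and Lemma~\ref{lemma:derivative}\,\enref{derivative-1} provides~$B$. Otherwise $xx^{\sigma} = 0$ for all $\sigma \in \Gamma$. Then $x^{\tau}x^{\sigma} = 0$ for all $\sigma,\tau \in \Gamma$, and Lemma~\ref{lemma:leading} provides~$B$.
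\end{proof}

\section{The group}
\label{section:group}
\noindent
We keep the plan of~\cite{GreenLynd}, which in turn draws on an example of Alperin: a group of class two is extended by permutations of its generators, and the module is built from tensor products. In place of a free group of class two we use a group attached to an affine plane.

Let $p$ be an odd prime, and let $\Omega$ be the affine plane $\{(1,a,b) \mid a,b \in \f\}$ in~$\f^3$. It has $p^2 + p$ lines, which fall into $p+1$ parallel classes of size~$p$. Its translation group $Q \cong C_p \times C_p$ acts linearly on~$\f^3$.

For a line $\ell$, let $W_{\ell}$ be the two-dimensional subspace of $\f^3$ spanned by~$\ell$, and let $\Lambda_{\ell}$ be the exterior algebra of~$W_{\ell}$. For $\alpha,\beta \in W_{\ell}$ we have
\begin{equation}
\label{eq:exterior}
[1+\alpha,1+\beta] = 1 + 2\alpha\beta
\end{equation}
in the unit group of~$\Lambda_{\ell}$. So $P_{\ell} = 1 + W_{\ell} + \Lambda^2 W_{\ell}$ is an extraspecial group of order~$p^3$, with centre $Z_{\ell} = 1 + \Lambda^2 W_{\ell}$.

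Each $q \in Q$ induces algebra isomorphisms $\Lambda_{\ell} \rightarrow \Lambda_{\ell q}$, and so $Q$ acts on the direct product $P = \prod_{\ell} P_{\ell}$. For $\omega \in \Omega$, let $x_{\omega} \in P$ have component $1 + \omega$ at each line through~$\omega$, and component $1$ at all other lines. These elements are permuted by~$Q$. Define
\[
H = \langle x_{\omega} \mid \omega \in \Omega \rangle \leq P \quad \text{and} \quad G = H \rtimes Q \, .
\]

\begin{lemma}
\label{lemma:G}
These groups have the following properties:
\begin{enumerate}
\item
\label{enum:G-1}
If $\alpha,\beta$ are distinct points of the line~$\ell$, then $[x_{\alpha},x_{\beta}]$ generates~$Z_{\ell}$. So $H$ has class two, and $H' = Z(P)$.
\item
\label{enum:G-2}
$\abs{G} \leq p^{2p^2+p+1}$, with equality if $p=3$.
\item
\label{enum:G-3}
$Z(G) \leq Z(P)$. For each $1 \neq z \in Z(G)$ there is a parallel class $\Delta$ such that $z$ has a nontrivial component at every $\ell \in \Delta$.
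\end{enumerate}
\end{lemma}

\begin{proof}
\enref{G-1}: This follows from~\eqref{eq:exterior}, as $\ell$ is the only line through both points.

\enref{G-2}: The group $H/H'$ is the subspace of $P/Z(P) \cong \bigoplus_{\ell} W_{\ell}$ spanned by the images of the $p^2$ elements~$x_{\omega}$. A family of scalars $(a_{\omega})$ is a linear relation between these images if and only if $\sum_{\omega \in \ell} a_{\omega}\omega = 0$ for every line~$\ell$. As $p$ is odd, the points of a line sum to zero, so the constant families are relations. If $p=3$, then the condition for~$\ell$ forces $a_{\omega}$ to be constant on~$\ell$, so there are no other relations. Thus $\abs{H : H'} \leq p^{p^2-1}$, with equality if $p=3$. Finally $\abs{H'} = p^{p^2+p}$ and $\abs{Q} = p^2$.

\enref{G-3}: Every nontrivial translation moves some line, so $Z(G) \leq C_G(H') = H$. As $H$ projects onto each~$P_{\ell}$, we have $Z(H) = Z(P)$. The last claim holds because $Q$ is transitive on each parallel class.
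\end{proof}

\begin{proposition}
\label{prop:verify}
The Quadratic Conjecture holds for every faithful module $V$ for $G = H \rtimes Q$.
\end{proposition}

\begin{proof}
Let $V$ be an $F$-module. By the Weak Closure Lemma there is a quadratic offender. If it lies in~$H$, then Theorem~\ref{thm:classTwo} applies with $N = H$. So we may assume that there is a quadratic element $g \in G \setminus H$.

Choose a parallel class $\Delta$ whose lines are permuted cyclically by~$g$, and set $K = \prod_{\ell \in \Delta} Z_{\ell} \trianglelefteq G$. Then $G/C_G(K)$ has order~$p$ and is generated by the image of~$g$. Pick $a \in K$ with $[a,g] \neq 1$ and $[a,g,g] = 1$. Then $[a,g]$ lies in $\Omega_1(Z(G))$, and it is quadratic by the Descent Lemma.
\end{proof}

\section{Constructing the module \texorpdfstring{$V_0$}{V0}}
\label{section:module}
\noindent
For each parallel class $\Delta$, form the ordinary (ungraded) tensor product of algebras
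\[
V_{\Delta} = \bigotimes_{\ell \in \Delta} \Lambda_{\ell} \, .
\]
The group $Q$ acts on $V_{\Delta}$ by algebra automorphisms. The map $\pi_{\Delta} \colon (h_{\ell})_{\ell} \mapsto \bigotimes_{\ell \in \Delta} h_{\ell}$ is a $Q$-equivariant homomorphism from $P$ to the unit group of~$V_{\Delta}$. So if we let $h \in H$ act as right multiplication by $\pi_{\Delta}(h)$, then $V_{\Delta}$ becomes an $\f G$-module. Set
\[
V_0 = \bigoplus_{\Delta} V_{\Delta} \, .
\]

\begin{proposition}
\label{prop:V0}
For $\omega \in \Omega$, let $E_{\omega}$ be the subgroup of $G$ generated by $x_{\omega}$ and the $Z_{\ell}$ with $\omega \in \ell$.
\begin{enumerate}
\item
\label{enum:V0-1}
Every $1 \neq z \in Z(G)$ has minimal polynomial $(X-1)^p$ on~$V_0$. In particular $V_0$ is faithful.
\item
\label{enum:V0-2}
$E_{\omega}$ is quadratic on~$V_0$.
\item
\label{enum:V0-3}
$E_{\omega}$ is weakly closed.
\end{enumerate}
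So the Weakly Closed Conjecture is false at every odd prime.
\end{proposition}

\begin{proof}
\enref{V0-1}: By Lemma~\ref{lemma:G}\,\enref{G-3}, $z$ has order~$p$ and there is a parallel class $\Delta$ with $\pi_{\Delta}(z) = \prod_{\ell \in \Delta}(1 + c_{\ell})$, where $0 \neq c_{\ell} \in \Lambda^2 W_{\ell}$. The $p$ elements $c_{\ell}$ commute and have square zero, and their squarefree products are linearly independent in~$V_{\Delta}$. Each product of $p-1$ distinct $c_{\ell}$ occurs in $(\pi_{\Delta}(z) - 1)^{p-1}$ with coefficient $(p-1)! \neq 0$. So $(z-1)^{p-1}$ is nonzero on~$V_0$. In particular the kernel of the action meets $Z(G)$ trivially, and hence is trivial.

\enref{V0-2}: Each parallel class $\Delta$ contains exactly one line $\ell$ through~$\omega$. For this line we have $\pi_{\Delta}(E_{\omega}) \subseteq 1 + \omega\Lambda_{\ell}$, and $(\omega\Lambda_{\ell})^2 = 0$.

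\enref{V0-3}: The commutators of $x_{\omega}$ with elements of~$H$ lie in $\prod_{\ell \ni \omega} Z_{\ell}$, so $H$ normalizes~$E_{\omega}$. Hence the $G$-conjugates of $E_{\omega}$ are the groups $E_{\alpha}$ for $\alpha \in \Omega$. If $\alpha \neq \omega$, then $[x_{\omega},x_{\alpha}] \neq 1$ by Lemma~\ref{lemma:G}\,\enref{G-1}\@.
\end{proof}

\end{document}
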